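\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\ev}{\mathrm{ev}}

\title{The Bismut-Chern-Simons form from the square of $\nabla+\iota$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the homotopy formula of Tradler, Wilson and Zeinalian for the Bismut-Chern-Simons form on the free loop space $LM$. We pull a bundle back to $LM$ by evaluation at the base point and consider the operator $D=\nabla+\iota$. Although $D^2$ is a differential operator, its exponential is multiplication by a form, because the rotation of loops has period one. The trace of this exponential is the Bismut-Chern form, and the finite dimensional Chern-Weil argument then applies to it. We also recover the construction of loop differential K-theory and its value on the circle.
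\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chern form of a connection $\nabla$ on a complex vector bundle $E\to M$ was extended by Bismut \cite{B} to an even form $BCh(\nabla)$ on the free loop space $LM$. Its degree zero part is the trace of holonomy, and it is closed for $d+\iota$, where $\iota$ is contraction with the generator of loop rotation. Tradler, Wilson and Zeinalian \cite{TWZ} found the corresponding extension $BCS(\nabla_s)$ of the Chern-Simons form of a path of connections. They defined it by iterated integrals in local frames, and proved that these give a global form which restricts to the Chern-Simons form on constant loops and satisfies
\begin{equation}\label{eq:main}
(d+\iota)BCS(\nabla_s)=BCh(\nabla_1)-BCh(\nabla_0).
\end{equation}
This theorem is the basis of their loop differential K-theory, which refines the differential K-theory of Simons and Sullivan \cite{SS}; see also \cite[Section 6.2]{BNV}.

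In this paper we prove the theorem from one observation. Let $V$ be the finite rank bundle on $LM$ with fiber $E_{\gamma(0)}$ at $\gamma$, and let $D=\nabla+\iota$ act on $V$-valued forms. The operator $e^{tD^2}$ rotates loops through time $t$ and then multiplies by a form. At $t=1$ the rotation is the identity, so there is a trace, and
\[
BCh(\nabla)=\Tr e^{D^2},\qquad
BCS(\nabla_s)=\int_0^1\!\!\int_0^1\Tr\big(e^{tD_s^2}\,\nabla'_s\,e^{(1-t)D_s^2}\big)\,dt\,ds .
\]
These are the formulas for the Chern and Chern-Simons forms with $D$ in place of $\nabla$. Closedness of $BCh$ and formula \eqref{eq:main} follow because $D$ commutes with its own square; see Theorem \ref{thm:main}. The proof consists of Sections \ref{sec:BCh} and \ref{sec:BCS}, together with Appendix \ref{app}, which identifies these forms with those of \cite{TWZ}. It uses only Cartan's formula and the basic properties of parallel transport.

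The proof in \cite{TWZ} applies $d+\iota$ to the iterated integrals and matches the resulting terms, and a separate calculation shows independence of the frames. The shortest route to \eqref{eq:main} known to us is that of Wilson \cite{W}, who applies Stokes' theorem to the Bismut-Chern form of $M\times[0,1]$. This takes the closedness of $BCh$ as an input. Closedness has been proved on the loop space of the frame bundle \cite{B} (see \cite{Mc} for an account), through Hochschild complexes \cite{GJP,TWZ1}, and by differentiating parallel transport with respect to the loop \cite[Appendix A]{HL}. There is also an interpretation by super parallel transport \cite{Ha}. The argument below assumes none of these results. It never computes the exterior derivative of an iterated integral or of parallel transport, and it needs no gauge transformation formula for them.

Several ingredients come from earlier work. The commutator argument is the one used for superconnections by Quillen \cite{Q} and in \cite{BGV}. The form $h_1$ below is Bismut's extension of holonomy. It is treated as an $\End V$-valued form in \cite{TWZ1}, where an identity equivalent to $[D,h_1]=0$ is obtained by a Hochschild calculation. For an equivariant bundle with invariant connection, the exponential of $(\nabla+\iota)^2$ appears in the work of Berwick-Evans and Han \cite{BEH}, who compose it with the lifted group action to get an endomorphism. Our bundle $V$ is not equivariant. The point is that no lift is needed at time one, so that this exponential can serve as the definition of Bismut's form.

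In the last three sections we deduce that exactness of $BCS$ is an equivalence relation, construct the ring $L\widehat K^0(M)$, and calculate it for the circle. The results are those of \cite{TWZ}.

\section{The Chern and Chern-Simons forms on $M$}

We first recall the argument to be imitated. Throughout, $M$ is a smooth manifold, bundles are complex of finite rank, paths of connections are smooth, and brackets are graded commutators. For a connection $\nabla$ with curvature $R=\nabla^2$, and a path $\nabla_s$, $s\in[0,1]$, with derivative $\nabla'_s$, one sets
\begin{equation}\label{eq:classical}
Ch(\nabla)=\Tr e^{R},\qquad
CS(\nabla_s)=\int_0^1\!\!\int_0^1\Tr\big(e^{tR_s}\,\nabla'_s\,e^{(1-t)R_s}\big)\,dt\,ds .
\end{equation}
The formula $d\,CS(\nabla_s)=Ch(\nabla_1)-Ch(\nabla_0)$ rests on three facts: $d\Tr c=\Tr[\nabla,c]$ for an $\End E$-valued form $c$; the operator $\nabla$ commutes with $e^{tR}$; and $\partial_sR_s=[\nabla_s,\nabla'_s]$. Each of them has a counterpart for $\nabla+\iota$.

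\section{The Bismut-Chern form on $LM$}\label{sec:BCh}

Let $LM=C^\infty(\R/\Z,M)$. Write $\phi_t(\gamma)=\gamma(\,\cdot+t)$ and $\ev_t(\gamma)=\gamma(t)$, and abbreviate $\ev_t^*\alpha$ to $\alpha(t)$. Forms on $LM$ may have components in infinitely many degrees, and identities are read degree by degree. We use the usual calculus of forms on a Fr\'echet manifold \cite[Section 33]{KM}, in particular Cartan's formula
\[
\Lie:=(d+\iota)^2=d\iota+\iota d=\partial_t\phi_t^*\big|_{t=0}.
\]
The kernel of $\Lie$ is denoted by $\Om_{S^1}(LM)$, and its $(d+\iota)$-cohomology by $H_{S^1}(LM)$.

Let $\nabla$ be a connection on $E\to M$, and put $V=\ev_0^*E$, so that $\phi_t^*V=\ev_t^*E$. Connections and forms on $M$ are pulled back by $\ev_0$ without change of notation. On $\Om(LM;V)$ consider the odd operator
\[
D=\nabla+\iota .
\]
In a frame of $E$ near $\gamma(0)$ we have $\nabla=d+A$ and $D=d+\iota+A$. For $c\in\Om(LM;\End V)$, the operator $[D,c]$ is therefore multiplication by $(d+\iota)c+[A,c]$. The trace vanishes on commutators of matrices of forms, so
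\begin{equation}\label{eq:trace}
\Tr[D,c]=(d+\iota)\Tr c .
\end{equation}

Next we exponentiate $D^2$. Let $\tau(u,v):E_{\gamma(v)}\to E_{\gamma(u)}$ be parallel transport along $\gamma$, and set
\[
P_t\sigma=\tau(0,t)\,\phi_t^*\sigma,\qquad \sigma\in\Om(LM;V).
\]
Since $\phi_t^*\tau(0,u)=\tau(t,t+u)$, we have $P_tP_u=P_{t+u}$. Hence $\partial_tP_t=P_tL=LP_t$, where $L=\partial_tP_t|_{t=0}$. In a frame, $\tau(0,t)=1+t\,\iota A+O(t^2)$, so $L=\Lie+\iota A$. Thus
\begin{equation}\label{eq:square}
D^2=(d+\iota+A)^2=\Lie+\iota A+dA+A\wedge A=L+R .
\end{equation}
This suggests defining $U_t=e^{tD^2}$, for $t\ge0$, by the perturbation series
\begin{equation}\label{eq:U}
U_t=P_t+\sum_{k\ge1}\int_{0\le t_1\le\dots\le t_k\le t}
P_{t_1}RP_{t_2-t_1}R\cdots RP_{t-t_k}\;dt_1\cdots dt_k .
\end{equation}
The $k$th term raises degree by $2k$, so the sum is finite in each degree. Moving the pullbacks to the right gives $U_t\sigma=h_t\wedge\phi_t^*\sigma$, where
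\begin{equation}\label{eq:h}
h_t=\sum_{k\ge0}\int_{0\le t_1\le\dots\le t_k\le t}
\tau(0,t_1)R(t_1)\tau(t_1,t_2)\cdots R(t_k)\tau(t_k,t)\;dt_1\cdots dt_k ,
\end{equation}
and the term with $k=0$ is $\tau(0,t)$. This expression is jointly smooth in the loop, in $t$, and in any parameter on which $\nabla$ depends smoothly. So the product rule applies to the operators $U_t$, and derivatives and integrals in the parameters commute with $d$ and $\iota$.

As $\phi_1$ is the identity, \emph{the operator $U_1$ is multiplication by the even form} $h_1\in\Om(LM;\End V)$. We identify such forms with the operators they define.

\begin{defn}
The \emph{Bismut-Chern form} of $\nabla$ is $BCh(\nabla)=\Tr U_1$.
\end{defn}

\begin{lem}\label{lem:U}
We have $\partial_tU_t=U_tD^2=D^2U_t$. Moreover, $DU_t=U_tD$, and $U_uU_{t-u}=U_t$ for $0\le u\le t$.
\end{lem}

\begin{proof}
Splitting off the last or the first factor $R$ in \eqref{eq:U} gives
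\[
U_t=P_t+\int_0^tU_uRP_{t-u}\,du=P_t+\int_0^tP_{t-u}RU_u\,du .
\]
The $t$-derivatives of these two expressions are $U_t(L+R)$ and $(L+R)U_t$, and \eqref{eq:square} gives the first claim. It follows that, for $B=D$ and for $B=1$,
\[
\partial_u\big(U_uBU_{t-u}\big)=U_u(D^2B-BD^2)U_{t-u}=0 .
\]
For $B=D$, compare $u=0$ with $u=t$. For $B=1$, compare any $u$ with $u=0$.
\end{proof}

\begin{cor}[Bismut]\label{cor:closed}
We have $(d+\iota)BCh(\nabla)=0$.
\end{cor}

\begin{proof}
By \eqref{eq:trace} and Lemma \ref{lem:U}, $(d+\iota)\Tr U_1=\Tr[D,U_1]=0$.
\end{proof}

\section{The Bismut-Chern-Simons form on $LM$}\label{sec:BCS}

For $b\in\Om(LM;\End V)$, the two rotations in $U_tbU_{1-t}$ add up to a full turn. So this operator is again multiplication by a form, namely $h_t\wedge\phi_t^*(b\wedge h_{1-t})$, and we may set
\[
\langle b\rangle=\int_0^1\Tr\big(U_t\,b\,U_{1-t}\big)\,dt .
\]
Since $U_t$ is even and commutes with $D$, we have $[D,U_tbU_{1-t}]=U_t[D,b]U_{1-t}$. Then \eqref{eq:trace} gives
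\begin{equation}\label{eq:key}
(d+\iota)\langle b\rangle=\big\langle[D,b]\big\rangle .
\end{equation}

\begin{defn}
The \emph{Bismut-Chern-Simons form} of a path of connections $\nabla_s$ on $E$ is
\[
BCS(\nabla_s)=\int_0^1\langle\nabla'_s\rangle_s\,ds,
\]
where $\langle\,\cdot\,\rangle_s$ is formed with $D_s=\nabla_s+\iota$.
\end{defn}

No choices enter these definitions, and both $BCh$ and $BCS$ are natural under pullback and under isomorphism of bundles. By Proposition \ref{prop:local}, they are the forms of \cite{TWZ}.

\begin{prop}\label{prop:rest}
If $\rho:M\to LM$ is the inclusion of constant loops, then $\rho^*BCh(\nabla)=Ch(\nabla)$ and $\rho^*BCS(\nabla_s)=CS(\nabla_s)$.
\end{prop}

\begin{proof}
On constant loops $\tau=1$ and $\phi_t\circ\rho=\rho$. Thus \eqref{eq:h} gives $\rho^*h_t=e^{tR}$, and the definitions reduce to \eqref{eq:classical}.
\end{proof}

We can now prove the homotopy formula, which is \cite[Theorem 4.3]{TWZ}.

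\begin{thm}\label{thm:main}
For every path of connections $\nabla_s$ on a complex vector bundle $E\to M$, the form $BCS(\nabla_s)$ lies in $\Om^{odd}_{S^1}(LM)$ and satisfies
\[
(d+\iota)BCS(\nabla_s)=BCh(\nabla_1)-BCh(\nabla_0).
\]
\end{thm}

\begin{proof}
Let $U_t$ be formed with $D_s$. Since $\partial_sD_s=\nabla'_s$, we have $\partial_s(D_s^2)=[D_s,\nabla'_s]$. By Lemma \ref{lem:U},
\[
\partial_t\big((\partial_sU_t)U_{1-t}\big)
=\partial_s(U_tD_s^2)\,U_{1-t}-(\partial_sU_t)D_s^2U_{1-t}
=U_t[D_s,\nabla'_s]U_{1-t}.
\]
As $U_0=1$, the integral of the left side over $t\in[0,1]$ is $\partial_sU_1$. Taking traces and using \eqref{eq:key}, we get
\[
\partial_sBCh(\nabla_s)=\big\langle[D_s,\nabla'_s]\big\rangle_s=(d+\iota)\langle\nabla'_s\rangle_s .
\]
Integration over $s$ gives the formula. Applying $d+\iota$ once more and using Corollary \ref{cor:closed}, we get $\Lie\,BCS(\nabla_s)=0$.
\end{proof}

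\begin{rmk}
The only property of $LM$ used in this proof is $\phi_1=\mathrm{id}$. The same definitions and proof apply to any bundle with connection on a manifold with a circle action, with $\tau$ the parallel transport along orbits. The action need not lift to the bundle.
\end{rmk}

\section{Further properties of the forms}

We call a form \emph{exact} if it lies in $(d+\iota)\Om_{S^1}(LM)$. The next proof uses the map $j$ of \cite{W}.

\begin{prop}\label{prop:path}
If two paths $\nabla^0_s$ and $\nabla^1_s$ have the same endpoints, then $BCS(\nabla^1_s)-BCS(\nabla^0_s)$ is exact.
\end{prop}

\begin{proof}
The connections $\nabla^r_s=(1-r)\nabla^0_s+r\nabla^1_s$ define a path $\tilde\nabla_s$ of connections on $E\times\R\to M\times\R$, trivial in the $r$ direction, whose endpoints are pulled back from $M$. Let $j:LM\times\R\to L(M\times\R)$ be the equivariant inclusion of the loops that are constant in $\R$. By naturality,
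\[
j^*BCS(\tilde\nabla_s)=\beta_r+dr\wedge\eta_r,\qquad \beta_r=BCS(\nabla^r_s),
\]
for some forms $\eta_r$ on $LM$. By Theorem \ref{thm:main}, applying $d+\iota$ gives a form pulled back from $LM$. Its $dr$ component vanishes, that is, $\partial_r\beta_r=(d+\iota)\eta_r$. Hence $\beta_1-\beta_0=(d+\iota)\eta$, with $\eta=\int_0^1\eta_r\,dr$. Finally, $\Lie\eta=(d+\iota)(\beta_1-\beta_0)=0$, again by Theorem \ref{thm:main}.
\end{proof}

\begin{defn}
Two connections on $E$ are \emph{$BCS$-equivalent} if $BCS(\nabla_s)$ is exact for one, and hence every, path joining them.
\end{defn}

This is an equivalence relation. Indeed, $BCS$ vanishes on constant paths, changes sign under reversal, and is additive under concatenation of paths reparametrized to be stationary near their ends.

\begin{prop}\label{prop:tensor}
Both $BCh$ and $BCS$ are additive under direct sum. For a fixed connection $\bar\nabla$ on a second bundle $\bar E$,
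\begin{align*}
BCh(\nabla\ot\bar\nabla)&=BCh(\nabla)\wedge BCh(\bar\nabla),\\
BCS(\nabla_s\ot\bar\nabla)&=BCS(\nabla_s)\wedge BCh(\bar\nabla).
\end{align*}
\end{prop}

\begin{proof}
For a direct sum, all the operators are block diagonal. For a tensor product, denote the operators by $D^\ot$ and $U^\ot_t$. Since $D^\ot$ obeys the graded Leibniz rule, its square obeys the Leibniz rule without signs. So $\omega_t=U_t\sigma\ot\bar U_t\bar\sigma$ satisfies $\partial_t\omega_t=(D^\ot)^2\omega_t$. By Lemma \ref{lem:U}, $U^\ot_u\omega_{t-u}$ is independent of $u$, whence $U^\ot_t(\sigma\ot\bar\sigma)=\omega_t$. Therefore
\[
U^\ot_t(b\ot1)U^\ot_{1-t}=(U_tbU_{1-t})\ot\bar U_1 .
\]
Take traces, with $b=1$ for the first formula and $b=\nabla'_s$ for the second.
\end{proof}

The following statement, whose proof is sketched in \cite[Section 6]{TWZ}, is another case of \eqref{eq:key}.

\begin{prop}
If $g_s$ is a smooth path of automorphisms of $E$, then $BCS(g_s^{-1}\nabla g_s)$ is exact.
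\end{prop}

\begin{proof}
Put $\nabla_s=g_s^{-1}\nabla g_s$ and $\xi_s=g_s^{-1}\partial_sg_s$. Then $\nabla'_s=[\nabla_s,\xi_s]=[D_s,\xi_s]$, so $BCS(\nabla_s)=(d+\iota)\int_0^1\langle\xi_s\rangle_s\,ds$. The primitive is in the kernel of $\Lie$ by Theorem \ref{thm:main}, since isomorphic connections have the same form $BCh$.
\end{proof}

\section{Loop differential K-theory}

Let $M$ be compact. Identify two bundles with connection if, under some isomorphism of the bundles, the connections are $BCS$-equivalent. The forms $BCh$ are closed, so their products with exact forms are exact. By Proposition \ref{prop:tensor}, direct sum and tensor product therefore make the set of classes a commutative semiring, which is contravariant in $M$.

\begin{defn}[\cite{TWZ}]
The \emph{loop differential K-theory} $L\widehat K^0(M)$ is the Grothendieck ring of this semiring.
\end{defn}

Using $d$-exactness of $CS$ instead gives the ring $\widehat K^0(M)$ of \cite{SS}. Identifying only isomorphic bundles with connection gives a ring $G(M)$.

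\begin{cor}
There are natural surjective ring homomorphisms
\[
G(M)\xrightarrow{\ \kappa\ }L\widehat K^0(M)\xrightarrow{\ \pi\ }\widehat K^0(M).
\]
The Bismut-Chern form defines a ring homomorphism from $L\widehat K^0(M)$ to the $(d+\iota)$-closed even forms on $LM$, with $\rho^*\circ BCh=Ch\circ\pi$. Its class in $H^{even}_{S^1}(LM)$ depends only on the underlying element of $K^0(M)$.
\end{cor}

\begin{proof}
Since $\rho^*(d+\iota)=d\rho^*$, Proposition \ref{prop:rest} shows that $\pi$ is well defined. The three rings have the same generators, which gives surjectivity. The remaining claims follow from Corollary \ref{cor:closed}, Theorem \ref{thm:main}, and Propositions \ref{prop:rest} and \ref{prop:tensor}.
\end{proof}

\section{The ring $L\widehat K^0(S^1)$}

Let $\theta$ be the coordinate on $S^1=\R/\Z$. Bundles with connection on $S^1$ are classified by the conjugacy class of their holonomy. For $\lambda=e^c\in\C^*$, let $\ell_\lambda$ be the class of the trivial line bundle with connection $d+c\,d\theta$. It depends only on $\lambda$, and $\ell_\lambda\ell_\mu=\ell_{\lambda\mu}$.

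\begin{prop}
The map $\lambda\mapsto\ell_\lambda$ induces an isomorphism from the group ring $\Z[\C^*]$ to $L\widehat K^0(S^1)$. On this ring $BCh$ is injective. Neither $\pi$ nor $\kappa$ is injective for $M=S^1$.
\end{prop}

\begin{proof}
Every bundle with connection is isomorphic to a trivial bundle with connection $d+(J+N)d\theta$, where $J$ is a constant diagonal matrix and $N$ is constant and strictly upper triangular. Along the path $d+(J+sN)d\theta$, the curvature vanishes, parallel transport is upper triangular, and $\nabla'_s=N\,d\theta$. Hence $BCS=0$ for this path, and the $\ell_\lambda$ generate $L\widehat K^0(S^1)$ as a group. On loops of degree $k$, the form $BCh(\sum n_\lambda\ell_\lambda)$ is the constant $\sum n_\lambda\lambda^k$. By the Vandermonde determinant, these constants all vanish only if every $n_\lambda$ is zero. This proves the first two claims.

The path $d+s\,\mathrm{diag}(c,-c)\,d\theta$ has $CS=0$. So $\pi$ kills $\ell_\lambda+\ell_{1/\lambda}-2\ell_1$, which is nonzero for $\lambda\ne1$. Finally, for $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, the connections $d+N\,d\theta$ and $d$ have the same class in $L\widehat K^0(S^1)$. Their spaces of parallel sections have dimensions $1$ and $2$. This dimension is additive, so their classes in $G(S^1)$ differ.
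\end{proof}

\appendix

\section{The local formulas}\label{app}

We check that our forms are the ones in \cite[Definitions 3.1 and 4.1]{TWZ}. Cover $M$ by open sets $W_i$ with frames of $E$. Let $A_i$ and $R_i$ be the connection and curvature matrices, and let $g_{ij}$ convert components in frame $j$ to components in frame $i$. Consider the loops which send each interval $I_q=[\frac{q-1}p,\frac qp]$, $1\le q\le p$, into $W_{i_q}$, and put $i_0=i_p$. On these loops the forms of \cite{TWZ} are sums of terms
\begin{equation}\label{eq:local}
\Tr\prod_{q=1}^p\Bigg(g_{i_{q-1}i_q}\big(\tfrac{q-1}p\big)
\int_{\substack{t_1\le\dots\le t_{n_q}\\ t_1,\dots,t_{n_q}\in I_q}}
X^q_1(t_1)\cdots X^q_{n_q}(t_{n_q})\,dt_1\cdots dt_{n_q}\Bigg),
\end{equation}
with the product ordered from left to right. For $BCh$ in degree $2k$, one sums over all $n_1,\dots,n_p\ge0$ and all choices of letters $X^q_m\in\{\iota A_{i_q},R_{i_q}\}$ with exactly $k$ curvatures in total. For $BCS$ in degree $2k+1$, one uses the matrices of $\nabla_s$, requires in addition exactly one letter $\partial_sA_{s,i_q}$, and integrates over $s\in[0,1]$.

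\begin{prop}\label{prop:local}
These sums equal the components of $BCh(\nabla)$ and $BCS(\nabla_s)$. In particular, they are independent of the frames and of the subdivision.
\end{prop}

\begin{proof}
By \eqref{eq:h}, the degree $2k$ part of $\Tr U_1$ and the degree $2k+1$ part of $\langle\nabla'_s\rangle_s$ are made up of integrals
\[
\Tr\int_{0\le t_1\le\dots\le t_m\le1}
\tau(0,t_1)Y_1(t_1)\tau(t_1,t_2)\cdots Y_m(t_m)\tau(t_m,1)\,dt_1\cdots dt_m .
\]
In the first case $m=k$ and every $Y_l$ is $R$. In the second, $m=k+1$, one $Y_l$ is $\nabla'_s$, the others are $R_s$, and we sum over the position of $\nabla'_s$.

Divide the simplex according to how many of the $t_l$ lie in each $I_q$, and factor the transports at the endpoints of the $I_q$. Writing the factors over $I_q$ in frame $i_q$ inserts the matrices $g_{i_{q-1}i_q}$. For $[u,v]\subset I_q$, the equation $\partial_v\tau(u,v)=\tau(u,v)\,\iota A_{i_q}(v)$ has the solution
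\[
\tau(u,v)=\sum_{n\ge0}\int_{u\le v_1\le\dots\le v_n\le v}
\iota A_{i_q}(v_1)\cdots\iota A_{i_q}(v_n)\,dv_1\cdots dv_n .
\]
Substituting this series places an arbitrary number of letters $\iota A$, at increasing times, in each gap. Each term \eqref{eq:local} therefore occurs exactly once. The rearrangement is allowed, since for fixed $k$ and fixed tangent vectors the terms with $n$ letters have total size $O(C^n/n!)$ for some $C$, uniformly in $s$.
\end{proof}

\end{document}
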